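\documentclass[12pt]{article}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,titlesec}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\swapnumbers
\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{corollary}[subsubsection]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[subsubsection]{Remark}
\titleformat{\section}{\normalfont\large\bfseries}{\thesection}{0.6em}{}
\titleformat{\subsection}[runin]{\normalfont\bfseries}{\thesubsection}{0.4em}{}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bfu}{\mathbf{u}}
\newcommand{\tnn}{\mathcal{T}_{0,n}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\tv}{\mathrm{TV}}
\newcommand{\pw}{\mathrm{WP}}
\newcommand{\zb}{\bar z}
\newcommand{\dzs}{\,\lvert\mathrm{d}z\rvert^2}
\newcommand{\test}{C_c^\infty(X)}
\newcommand{\norm}[1]{\lVert#1\rVert}

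\title{The complex hyperbolic form and the Weil-Petersson form:\\
a proof by change of variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  We give a short proof of X.~Wang's theorem that the complex hyperbolic form on the moduli space of flat cone spheres is the Weil-Petersson form of the flat metrics.
  The substitution $z\mapsto z+s\xi(z)$ in the area integral writes the complex hyperbolic metric as a difference of two squared norms.
  By Weyl's lemma, as $\xi$ varies, the infimum of the first is the Weil-Petersson metric and the infimum of the second is zero.
\end{abstract}

\section{Introduction}

\subsection{}
A Weil-Petersson form is defined by integrating tensors against a preferred metric, but it often has a second description in which these tensors do not appear.
For hyperbolic surfaces, such a description comes from the holonomy representation, by the work of Goldman~\cite{Gol} in the smooth case and of Mondello~\cite{Mon} in the presence of cone points.
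For Ricci-flat metrics, it comes from the total volume.

\begin{theorem}[{\cite[Theorem~2]{Tia}}]
  \label{thm:tian}
  On the local polarized deformation space of a closed Calabi-Yau manifold, let $\Psi$ be a holomorphic family of holomorphic volume forms.
  Then the suitably normalized Weil-Petersson form is $-i\partial\bar\partial\log\lvert\int\Psi\wedge\overline{\Psi}\rvert$.
\end{theorem}

For flat cone metrics on a sphere, the total volume is the area of a polyhedron.
Minus its logarithm is a potential for the complex hyperbolic form, which goes back to Deligne and Mostow~\cite{DM}, Thurston~\cite{Thu} and Veech~\cite{Vee}.

\subsection{}
The subject of this paper is the following counterpart of Theorem~\ref{thm:tian}, due to Wang.
Both forms in it are defined in Section~\ref{sec:moduli}.

\begin{theorem}[{\cite[Theorem~1.2.1]{Wan}}]
  \label{thm:main}
  Let $n\ge4$ and let $\alpha_0,\dots,\alpha_{n-1}\in(0,1)$ have sum $2$.
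  View $\tnn$ as the Teichm\"uller space of flat metrics on the sphere with total angle $2\pi(1-\alpha_k)$ at the $k$-th marked point.
  Then the complex hyperbolic form $\omega_\tv$ and the Weil-Petersson form $\omega_\pw$ are equal on $\tnn$.
\end{theorem}

As $\omega_\tv$ has a local potential, one obtains the following consequence, also in~\cite{Wan}.

\begin{corollary}
  The Weil-Petersson metric of the flat cone metrics is K\"ahler.
\end{corollary}

Wang's proof follows Tian's, and differentiates the period map along a harmonic Beltrami differential.
Such a differential can be unbounded at the cone points.
As a result, that proof needs H\"older and singular integral estimates, the flow of a non-Lipschitz vector field, and a control of boundary terms in twisted cohomology.

We work only with smooth vector fields $\xi$ that are constant near the cone points.
For every such field representing a tangent vector $v$, a change of variables gives
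\begin{equation}
  \label{eq:intro}
  \norm{\xi_{\zb}}^2=h_\tv(v,v)+\min_{c\in\bC}\norm{D\xi-c}^2,
\end{equation}
where $h_\tv$ is the complex hyperbolic metric and $D$ is an explicit divergence operator.
Taking the infimum over $\xi$ proves the theorem.
Beyond calculus and elementary complex analysis, we need only Weyl's lemma and orthogonal projection in a Hilbert space.
No differential equation is solved, and no Hodge decomposition is used.

The closest earlier argument is Berndtsson's proof~\cite[\S~3]{Ber} of Griffiths' curvature formula for smooth families of compact K\"ahler manifolds.
He expresses the curvature through an arbitrary representative of a section, and then constructs an optimal representative by solving equations for $\bar\partial$ and its adjoint.
The idea of exploiting this freedom of choice is taken from there, and \eqref{eq:intro} is an analog of his formula (3.1).
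Related calculations for flat surfaces appear in~\cite[\S~6]{TWZ}, which uses a minimization over lifts, and in~\cite[\S~3]{TG}, which uses deformations that are trivial near the singular points.
What makes the present proof short is that an optimal representative, which is where the singular analysis arises, can be replaced by a density statement.

\subsection{An outline of the paper.}
Section~\ref{sec:moduli} contains the definitions.
In Section~\ref{sec:analytic}, we determine two orthogonal complements.
In Section~\ref{sec:proof}, we prove \eqref{eq:intro} and deduce Theorem~\ref{thm:main}.

\section{Two forms on the moduli space of flat cone spheres}
\label{sec:moduli}

\subsection{}
In this section, we fix the notation and recall the two forms of Theorem~\ref{thm:main}.
They are the forms of~\cite[\S\S~2.6--2.7]{Wan}, with the same constants, except that we reverse the sign of both so that they are positive.
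The form associated with a Hermitian metric $(h_{j\bar k})$ is $i\sum h_{j\bar k}\,\mathrm{d}u_j\wedge\mathrm{d}\bar u_k$.
We write $\lvert\mathrm{d}z\rvert^2$ for $\mathrm{d}x\,\mathrm{d}y/\pi$, and all integrals below are over $\bC$.

\subsection{Flat cone spheres.}
Normalize the marked points $u_0,\dots,u_{n-1}$ by $u_0=0$, $u_1=1$ and $u_{n-1}=\infty$.
Then $\bfu=(u_2,\dots,u_{n-2})$ gives holomorphic coordinates near any point of $\tnn$.
A holomorphic tangent vector is a tuple $v=(v_2,\dots,v_{n-2})$, and we put $v_0=v_1=0$.

Let $X=\bC\setminus\{u_0,\dots,u_{n-2}\}$.
Up to a constant factor, the flat cone metric on $X$ has the following density and area, cf.~\cite{Tro}:
\[
  \rho(z)=\rho_{\bfu}(z)=\prod_{k=0}^{n-2}|z-u_k|^{-2\alpha_k},
  \qquad
  A=A(\bfu)=\int\rho_{\bfu}\dzs .
\]
Since the $\alpha_k$ have sum $2$,
\begin{equation}
  \label{eq:rho}
  \rho\asymp|z-u_k|^{-2\alpha_k}\ \text{ near }u_k\ (k\le n-2),
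  \qquad
  \rho\asymp|z|^{2\alpha_{n-1}-4}\ \text{ near }\infty .
\end{equation}
Thus $A$ is finite, because every $\alpha_k<1$.
Let $\cH$ be the Hilbert space $L^2(X,\rho\dzs/A)$, with the inner product
\[
  (f_1,f_2)=\frac1A\int f_1\bar f_2\,\rho\dzs .
\]
It contains all bounded measurable functions, and $\norm{1}=1$.

\subsection{The complex hyperbolic form.}
The period map of~\cite{DM} sends $\bfu$ to the line spanned by the class of $\prod_k(z-u_k)^{-\alpha_k}\mathrm{d}z$ in a Hermitian space of signature $(1,n-3)$.
This class depends holomorphically on $\bfu$, and its Hermitian square is $A(\bfu)$, cf.~\cite[(2.19), (3.5)]{DM}.
The \emph{complex hyperbolic form} is the pull-back of the K\"ahler form of the ball of positive lines, that is, $\omega_\tv=-i\partial\bar\partial\log A$.
Its Hermitian metric is
\begin{equation}
  \label{eq:tv}
  h_\tv(v,v)=-\frac{\partial^2}{\partial s\,\partial\bar s}\log A(\bfu+sv)\Big|_{s=0}.
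\end{equation}
The period map plays no further role, and one may take \eqref{eq:tv} as the definition.

\subsection{The Weil-Petersson form.}
\label{sub:wp}
The cotangent space of $\tnn$ at $\bfu$ is the space $Q$ of integrable holomorphic functions $\varphi$ on $X$, viewed as quadratic differentials $\varphi\,\mathrm{d}z^2$.
These are the rational functions that have at most simple poles at $u_0,\dots,u_{n-2}$, have no other poles, and are $O(|z|^{-3})$ at infinity.
If a Beltrami differential $\mu$ represents $v$, the pairing is $\langle\varphi,v\rangle=\int\varphi\mu\dzs$, cf.~\cite[Ch.~7]{IT}.

We will use representatives of a simple kind.
Call $\xi\in C_c^\infty(\bC)$ a \emph{lift} of $v$ if $\xi\equiv v_k$ near $u_k$ for $k=0,\dots,n-2$.
Lifts exist by using cut-off functions, and adding an element of $\test$ to a lift of $v$ gives another lift of $v$.
For small $s\in\bC$, the map
\begin{equation}
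  \label{eq:w}
  w_s(z)=z+s\,\xi(z)
\end{equation}
is the identity plus a contraction, hence a diffeomorphism of $\bC$.
It sends $u_k$ to $u_k+sv_k$, and its Beltrami coefficient is $s\xi_{\zb}+O(|s|^2)$.
So $\xi_{\zb}$ represents $v$, and
\begin{equation}
  \label{eq:pair}
  \langle\varphi,v\rangle=\int\varphi\,\xi_{\zb}\dzs .
\end{equation}
By the Cauchy-Pompeiu formula, this is the usual residue pairing $-\sum_k v_k\operatorname{Res}_{u_k}\varphi$.

The Weil-Petersson cometric on $Q$ is $A\int\varphi\bar\psi\rho^{-1}\dzs$.
It is finite by \eqref{eq:rho}, because every $\alpha_k>0$.
Equivalently,
\[
  V=\{\bar\varphi/\rho : \varphi\in Q\}
\]
is a finite-dimensional subspace of $\cH$.
The dual metric is
\begin{equation}
  \label{eq:wp}
  h_\pw(v,v)=\norm{a}^2,
\end{equation}
where $a$ is the unique element of $V$ with $\int\varphi a\dzs=\langle\varphi,v\rangle$ for all $\varphi\in Q$.
The \emph{Weil-Petersson form} $\omega_\pw$ is the form associated with $h_\pw$.
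By \eqref{eq:pair}, the condition on $a$ reads $(\xi_{\zb}-a,\bar\varphi/\rho)=0$ for all $\varphi\in Q$.
In other words, \emph{$a$ is the orthogonal projection of $\xi_{\zb}$ onto $V$}.

\section{An analytic result}
\label{sec:analytic}

\subsection{}
In this section, we apply Weyl's lemma in the following form: if $f\in L^1_{\mathrm{loc}}(X)$ and $\int f\zeta_{\zb}\dzs=0$ for all $\zeta\in\test$, then $f$ agrees almost everywhere with a holomorphic function on $X$.
The converse holds by integration by parts.

\subsection{Two orthogonal complements.}
For $\xi\in C_c^\infty(\bC)$ that is constant near each of $u_0,\dots,u_{n-2}$, put
\[
  b_k=\frac{\xi-\xi(u_k)}{z-u_k},
  \qquad
  D\xi=\xi_z-\sum_{k=0}^{n-2}\alpha_kb_k .
\]
Each $b_k$ vanishes near $u_k$ and tends to $0$ at infinity.
So $b_k$ and $D\xi$ are smooth and bounded on $\bC$.
The operator $D$ is linear.
Since $\rho_z/\rho=-\sum_k\alpha_k/(z-u_k)$, we have $D\zeta=\rho^{-1}(\rho\zeta)_z$ for $\zeta\in\test$.

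\begin{lemma}
  \label{lm:perp}
  In $\cH$,
  \begin{enumerate}
  \item[\textup{(1)}] the orthogonal complement of $\{\zeta_{\zb}:\zeta\in\test\}$ is $V$;
  \item[\textup{(2)}] the orthogonal complement of $\{D\zeta:\zeta\in\test\}$ consists of the constants.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Let $f\in\cH$.
  As $\rho$ is smooth and positive on $X$, both $f$ and $\rho\bar f$ are locally integrable there.

  (1) We have $A\cdot(\zeta_{\zb},f)=\int\zeta_{\zb}\,\rho\bar f\dzs$.
  This vanishes for all $\zeta$ if and only if $\rho\bar f$ is holomorphic on $X$.
  By the Cauchy-Schwarz inequality, $\int|\rho\bar f|\dzs\le A\norm{f}<\infty$.
  Hence the condition is $\rho\bar f\in Q$, that is, $f\in V$.

  (2) We have $A\cdot(f,D\zeta)=\int f\,(\rho\bar\zeta)_{\zb}\dzs$, and $\rho\bar\zeta$ runs over all of $\test$.
  So this vanishes for all $\zeta$ if and only if $f$ is holomorphic on $X$.
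  By \eqref{eq:rho} and $\alpha_k>0$, the function $\rho$ is bounded below by a positive multiple of $(1+|z|^2)^{-2}$.
  Therefore, $f$ is square integrable for the round metric on the sphere.
  An isolated singularity of a square integrable holomorphic function is removable.
  Thus, if $f$ is holomorphic on $X$, it extends holomorphically to the sphere and is constant.
\end{proof}

\section{A proof of the main theorem}
\label{sec:proof}

\subsection{}
In this section, we fix an arbitrary point $\bfu$ and a tangent vector $v$ at it.
We first compute $h_\tv(v,v)$ with any lift of $v$, and then let the lift vary.

\subsection{The second variation of the area.}
The substitution \eqref{eq:w} moves the singularities of $\rho_{\bfu+sv}$ back to those of $\rho$.
After it, only bounded functions have to be differentiated.

\begin{lemma}
  \label{lm:key}
  For every lift $\xi$ of $v$,
  \[
    \norm{\xi_{\zb}}^2=h_\tv(v,v)+\min_{c\in\bC}\norm{D\xi-c}^2 .
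  \]
\end{lemma}

\begin{proof}
  Since $w_s(z)-(u_k+sv_k)=(z-u_k)(1+sb_k)$, for small $s$ we have
  \[
    \rho_{\bfu+sv}\circ w_s=|P_s|^2\rho,
    \qquad\text{where }P_s=\prod_{k=0}^{n-2}(1+sb_k)^{-\alpha_k}
  \]
  is defined using principal branches.
  The Jacobian of $w_s$ is $|1+s\xi_z|^2-|s\xi_{\zb}|^2$.
  Changing variables in the area integral, we get\footnote{Take $s=1$ and $\xi=\sum_kv_k\chi_k$, with fixed cut-off functions $\chi_k$ and small $v$. Then the same formula shows that $A$ is smooth in all the variables $\bfu$.}
  \[
    N(s):=\frac{A(\bfu+sv)}{A(\bfu)}=\norm{P_s\,(1+s\xi_z)}^2-|s|^2\norm{P_s\,\xi_{\zb}}^2 .
  \]
  The functions $b_k$, $\xi_z$ and $\xi_{\zb}$ are bounded.
  Hence, for small $s$, the functions inside the two norms are power series in $s$ that converge uniformly in $z$, and so in $\cH$.
  They begin with
  \[
    P_s\,(1+s\xi_z)=1+s\,D\xi+\cdots,
    \qquad
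    P_s\,\xi_{\zb}=\xi_{\zb}+\cdots .
  \]
  Therefore, at $s=0$,
  \[
    N=1,\qquad N_s=(D\xi,1),\qquad N_{s\bar s}=\norm{D\xi}^2-\norm{\xi_{\zb}}^2 .
  \]
  Now \eqref{eq:tv} gives
  \[
    h_\tv(v,v)=|N_s|^2-N_{s\bar s}
    =\norm{\xi_{\zb}}^2-\bigl(\norm{D\xi}^2-|(D\xi,1)|^2\bigr).
  \]
  Since $\norm{1}=1$, the expression in parentheses is the squared distance from $D\xi$ to the constants.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}.}
Fix a lift $\xi$ of $v$.
Apply Lemma~\ref{lm:key} to the lifts $\xi+\zeta$, $\zeta\in\test$, and take the infimum over $\zeta$:
\begin{equation}
  \label{eq:inf}
  \inf_{\zeta}\norm{\xi_{\zb}+\zeta_{\zb}}^2
  =h_\tv(v,v)+\inf_{\zeta,\,c}\norm{D\xi+D\zeta-c}^2 .
\end{equation}
By Lemma~\ref{lm:perp}~(1), the functions $\zeta_{\zb}$ form a dense subspace of $V^\perp$.
So the left-hand side is the squared norm of the projection of $\xi_{\zb}$ onto $V$, which is $h_\pw(v,v)$ by \S~\ref{sub:wp}.
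By Lemma~\ref{lm:perp}~(2), the functions $D\zeta-c$ form a dense subspace of $\cH$.
So the infimum on the right-hand side is $0$.

Thus $h_\pw(v,v)=h_\tv(v,v)$ for all $\bfu$ and $v$.
By polarization, the two Hermitian metrics are equal, and so are $\omega_\pw$ and $\omega_\tv$.
\qed

\begin{remark}
  The proof in~\cite{Wan} constructs a vector field $Y$ with $Y_{\zb}=a$ and shows, in our notation, that $DY$ is constant.
  Formally, this $Y$ attains both infima in \eqref{eq:inf}.
  It is in general not smooth at the cone points, and most of the analysis in~\cite{Wan} serves to control it there.
  The argument above uses only the values of the infima, so $Y$ is never needed.
\end{remark}

\end{document}
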